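\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\CN}{\mathcal N}
\newcommand{\kk}{\mathbf k}
\newcommand{\hgt}{\operatorname{ht}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Cyclic shifts and the Steinberg map]{Cyclic shift classes and the Steinberg map of a Kac--Moody group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symmetrizable Kac--Moody group of indefinite type. Using He's combinatorial pieces, we construct a finite-dimensional slice in $G$ for every essential conjugacy class of the Weyl group. The fundamental characters converge near the zero section of the slice, and the resulting Steinberg map is invariant under cyclic shifts. We prove that this map is flat. Its zero fibre is a reduced local complete intersection, semi-log canonical over $\BC$ and $F$-pure in positive characteristic. Except for Coxeter elements, the singularities are never rational. They are analogues of cusp singularities, of arbitrarily large dimension.
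\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The Steinberg map}
Let $G$ be a simply connected semisimple group of rank $r$ with fundamental characters $\chi_1,\dots,\chi_r$. Steinberg \cite{St65} proved that
\[\tag{a}\chi=(\chi_1,\dots,\chi_r):G\longrightarrow\BA^r\]
is flat and that its fibres are reduced complete intersections. This theorem underlies the geometry of conjugacy classes, including the realization of the simple surface singularities in the unipotent variety.

Building on Looijenga's invariant theory \cite{Lo}, Slodowy \cite{Sl} introduced an adjoint quotient for Kac--Moody groups, with the aim of finding simple elliptic and cusp singularities in its fibres. In affine type one can work with principal bundles on an elliptic curve; see Helmke--Slodowy \cite{HS} and Davis \cite{Da}. No such model is available in indefinite type. There Mokler \cite{Mo} treated the cross-section attached to a Coxeter element, on which $\chi$ is a local isomorphism. In this paper we study $\chi$ in indefinite type on slices of arbitrary dimension, where its fibres are singular.

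\subsection{Slices of combinatorial pieces}
From now on $G$ is of indefinite type, with Weyl group $W$. He \cite{He} calls $(w,K)$ a combinatorial piece if $w\in W$ permutes the set $K$ of simple roots. He extends cyclic shifts to such pairs and, for reductive groups, lifts them to isomorphisms of the conjugation stacks of the double cosets $P_K\dot wP_K$.

When $W_K$ is finite, $P_K\dot wP_K$ contains the finite-dimensional varieties
\[\tag{b}\Sigma_{w,K}=L_KU_w\dot w\ \supset\ \Sigma^0_{w,K}=L_K\dot w .\]
The slice $\Sigma_{w,K}$ is modelled on the cross-sections of Steinberg, Sevostyanov \cite{Se} and He--Lusztig \cite{HL}. We call $\Sigma^0_{w,K}$ its zero section.

\subsection{Good pieces}
An element of $W$ is \emph{essential} if none of its positive powers lies in a proper parabolic subgroup. Theorem \ref{thm:rep} shows that every essential conjugacy class meets $W_Kw$ for a \emph{good} piece $(w,K)$. For a good piece, the slice has a contracting grading in which the lowest term of each character comes from the top $L_K$-constituent of the representation. The proof uses an axis in the Tits cone. This idea comes from Krammer \cite{Kr} and McMullen \cite{Mc}, and is parallel to the use of eigenspaces by He and Nie \cite{HN}.

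\subsection{The fibres}
Let $(w,K)$ be a cyclic shift of a good piece. We show that $\chi$ converges near $\Sigma^0_{w,K}$ and that its germ depends only on the cyclic shift class. Our main result, Theorem \ref{thm:main}, says the following.

\smallskip
(1) \emph{The map $\chi$ vanishes on $\Sigma^0_{w,K}$ and is flat along it.}

(2) \emph{The fibre $\chi^{-1}(0)$ is a reduced local complete intersection. It is $F$-pure in characteristic $p$. Over $\BC$, it and all nearby fibres are semi-log canonical.}

(3) \emph{Over $\BC$, if $\ell(w)>r$, then $\chi^{-1}(0)$ has a non-rational singularity at every point of $\Sigma^0_{w,K}$.}

\smallskip
When $K=\emptyset$, the zero fibre degenerates to a union of Schubert varieties indexed by Coxeter elements (Corollary \ref{cor:cell}).

The proof studies the single function $\chi_1\cdots\chi_r$. In finite type, Thomsen \cite{Th} used such products to construct Frobenius splittings. The extraction of a squarefree monomial in Bott--Samelson coordinates adapts Knutson's argument for Schubert varieties \cite{Kn}.

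Our results are local along the zero section. We do not determine the irreducible components of the fibres or decide when they are normal.

\section{Good pieces}

\subsection{The Tits cone and its dual}\label{sec:cone}
Fix an indecomposable symmetrizable generalized Cartan matrix of indefinite type, indexed by a set $I$ with $r$ elements. Let $Q$ be the root lattice, $V=Q\otimes\BR$, $V^+=\sum_i\BR_{\ge0}\alpha_i$ and $Q^+=Q\cap V^+$. Let $\hgt$ be the height function, and let $(\ ,\ )$ be a $W$-invariant symmetric form on $V$ with $(\alpha_i,\alpha_i)>0$. By a root we always mean a real root. By \cite[Theorem 4.3]{Kac}:

\smallskip
(a) \emph{If $\gamma\in V^+$ and $(\gamma,\alpha_i)\ge0$ for all $i$, then $\gamma=0$. There is $\delta$ in the interior of $V^+$ with $(\delta,\alpha_i)<0$ for all $i$.}

\smallskip
Let $C\subset V^*$ be the closed fundamental chamber. For $K\subset I$, let $C_K$ be the set of $x\in C$ with $\<\alpha_i,x\>=0$ exactly for $i\in K$, and let $\Phi_K$ be the root system of $W_K$. The Tits cone $X=WC$ is convex. It consists of the points that are negative on only finitely many positive roots. Its interior $X^\circ$ consists of its points with finite stabilizer. Put
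\[Z=\bigcap_{u\in W}uV^+=\{\gamma\in V;\ \<\gamma,x\>\ge0\text{ for all }x\in X\}.\]
This is a closed, pointed, $W$-stable convex cone containing a neighbourhood of $\delta$. By duality, $X^\circ$ is the set of linear forms that are positive on $Z\setminus\{0\}$.

The following lemma is well known.

\begin{lemma}\label{lem:neg}
We have $(\gamma,\gamma')\le0$ for $\gamma,\gamma'\in Z$.
\end{lemma}

\begin{proof}
Let $\beta$ be a positive root. Since $s_\beta\gamma\in V^+$, we have $\<\gamma,\beta^\vee\>\le\hgt\gamma/\hgt\beta$. Also $\<\delta,\beta^\vee\>\le\max_i\<\delta,\alpha_i^\vee\><0$. So for $\epsilon>0$ the form $-(\gamma+\epsilon\delta,\cdot)$ is negative on only finitely many positive roots, and hence lies in $X$. Evaluate it on $\gamma'$ and let $\epsilon\to0$.
\end{proof}

\subsection{Straight elements}\label{sec:straight}
For a reduced expression $w=s_{i_1}\cdots s_{i_n}$, set $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. Then
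\[\Phi_w=\{\beta>0;\ w^{-1}\beta<0\}=\{\beta_1,\dots,\beta_n\}.\]
If $w$ has full support, then $\Phi_w$ spans $V$.

The element $w$ is \emph{straight} if $\ell(w^k)=k\ell(w)$ for all $k>0$. In that case, for $\beta\in\Phi_w$, the roots $w^k\beta$ are distinct, positive for $k\ge0$ and negative for $k<0$. We use two known facts.

\smallskip
(a) \emph{Every element of infinite order has a positive power that is conjugate to a straight element} (see \cite{Kr}, \cite{Ma14}).

(b) \emph{Two conjugate straight elements lie in the same cyclic shift class} (\cite[Theorem A]{Ma21}).

\smallskip
For (a), one takes an axis in the Davis complex, a chamber containing a generic point of the axis, and a power that preserves both sides of each of the finitely many walls containing the axis. Fact (b) is needed only in \S\ref{sec:app}.

\begin{lemma}\label{lem:eig}
Let $w$ be straight and of full support.

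(1) No nonzero vector of $Z$ is fixed by $w$.

(2) If $\gamma,\gamma'\in Z$ are eigenvectors of $w$ with eigenvalues $c>1>c'$, then $(\gamma,\gamma')<0$.
\end{lemma}

\begin{proof}
Let $\gamma\in Z$ be an eigenvector with eigenvalue $c$. Then $c>0$. For any root $\beta$ and $k\in\BZ$ we have $s_{w^k\beta}\gamma\in V^+$, so
\[\tag{c}c^{-k}\<\gamma,\beta^\vee\>\hgt(w^k\beta)\le\hgt\gamma .\]
Take $\beta\in\Phi_w$ and let $k\to-\infty$ or $k\to+\infty$. This gives
\[\tag{d}(\gamma,\beta)\ge0\ \text{ if }c\ge1,\qquad(\gamma,\beta)\le0\ \text{ if }c\le1 .\]
If $c=1$, then $\gamma$ is orthogonal to $V$, contrary to \S\ref{sec:cone}(a). This proves (1).

Now let $c>1$. Put $\gamma_j=s_{i_j}\cdots s_{i_1}\gamma$ and $m_j=\<\gamma,\beta_j^\vee\>=\<\gamma_{j-1},\alpha_{i_j}^\vee\>\ge0$. Then $\gamma_j=\gamma_{j-1}-m_j\alpha_{i_j}$ and $\gamma_n=c^{-1}\gamma$. Hence all the $\gamma_j$ have the same support $J=\{i_j;\ m_j>0\}$. If $J\ne I$, then some $i_j\notin J$ is adjacent to $J$, which gives $m_j<0$. So $J=I$.

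Let $s_{h_1}\cdots s_{h_m}$ be the subword formed by the letters with $m_j>0$, and put $\theta_l=s_{h_1}\cdots s_{h_{l-1}}\alpha_{h_l}$. The $\theta_l$ span $V$. Each omitted letter $s_{i_j}$ fixes $\gamma_{j-1}$, so $(\gamma,\theta_l)>0$ for all $l$. In particular no two of the $\theta_l$ are opposite. Therefore the subword is reduced and the $\theta_l$ are positive.

By (c), $w^k\theta_l<0$ for $k\ll0$. So $\theta_l$ lies in the $w$-orbit of an element of $\Phi_w$, and (d) gives $(\gamma',\theta_l)\le0$. Since $\gamma'$ is not orthogonal to $V$, some $\theta=\theta_l$ satisfies $(\gamma',\theta)<0$. By Lemma \ref{lem:neg},
\[0\ge(s_\theta\gamma,\gamma')=(\gamma,\gamma')-\<\gamma,\theta^\vee\>(\theta,\gamma')>(\gamma,\gamma').\qedhere\]
\end{proof}

\subsection{Representatives of essential classes}\label{sec:good}
A \emph{piece} is a pair $(w,K)$ such that $w$ permutes $\{\alpha_i;\ i\in K\}$. Following \cite{He}, the cyclic shift relation on pieces is generated by
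\[(zz',K)\approx(z'z,K'),\qquad \ell(zz')=\ell(z)+\ell(z')=\ell(z'z),\]
where $z$ maps the simple roots of $K'$ onto those of $K$.

We call $(w,K)$ \emph{good} if $W_K$ is finite, $w$ has full support, and there is $y\in V^*$ such that
\[\tag{a}\<\Phi_K,y\>=0,\qquad\<\beta,y\>>0\ \text{ for }\beta\in\Phi_w,\qquad w^{-1}y-y\in C_K .\]
The last two conditions are open in the rational subspace defined by the first. So we may and do take $y$ integral on $Q$. A piece is \emph{admissible} if it lies in the cyclic shift class of a good piece.

\begin{theorem}\label{thm:rep}
Every essential element $v\in W$ is conjugate to an element of $W_Kw$ for some good piece $(w,K)$ with $w$ straight.
\end{theorem}

\begin{proof}
By \S\ref{sec:straight}(a), a positive power of $v$ is conjugate to a straight element, which must have full support. Hence both assertions of Lemma \ref{lem:eig} hold for $v$.

The spectral radii of $v$ and $v^{-1}$ are at least $1$. The Perron--Frobenius theorem for the cone $Z$ gives eigenvectors $\zeta_\pm\in Z$ of $v$ with eigenvalues $c_+\ge1\ge c_-$. By Lemma \ref{lem:eig}, both inequalities are strict and $(\zeta_+,\zeta_-)\ne0$. Thus $c_\pm=c^{\pm1}$ with $c>1$.

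The forms $\xi_\pm=-(\zeta_\pm,\cdot)$ are nonnegative on $Z$, and $v\xi_\pm=c^{\pm1}\xi_\pm$. Their common zeros in $Z$ form a closed pointed $v$-stable cone. If this cone were nonzero, it would contain an eigenvector of $v$, which Lemma \ref{lem:eig} excludes. Therefore
\[D=\BR_{>0}\xi_++\BR_{>0}\xi_-\subset X^\circ .\]

Choose $x\in D$ lying only on the walls that contain $D$. After conjugation, $x\in C_K$ with $W_K$ finite. Then $\Phi_K$ is the set of roots vanishing on $D$, so it is $v$-stable. Write $v=uw$, where $u\in W_K$ and $(w,K)$ is a piece. Some positive power of $v$ equals the same power of $w$, so $w$ has full support. As $u$ fixes $D$ pointwise, $w\xi_\pm=c^{\pm1}\xi_\pm$.

For $\beta\in\Phi_w$, neither $\beta$ nor $w^{-1}\beta$ lies in $\Phi_K$. Hence $\<\beta,x\>>0>\<\beta,wx\>$. The function $k\mapsto\<\beta,w^kx\>$ is a linear combination of $c^k$ and $c^{-k}$, so it changes sign only once. Thus $w^k\beta>0$ for all $k\ge0$, and $w$ is straight. Finally, $y=x-wx$ satisfies (a), because $w^{-1}y-y=(c+c^{-1}-2)x$.
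\end{proof}

\section{The Steinberg map}

\subsection{Slices}\label{sec:slice}
Let $\kk$ be $\BC$ or an algebraically closed field of characteristic $p>0$. Let $G$ be the simply connected Kac--Moody group over $\kk$, generated by the images of the standard maps $\varphi_i:SL_2\to G$. Let $T$ be the torus generated by the coroots. Put
\[g_i(a)=\varphi_i\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad \dot s_i=g_i(0).\]
Let $U_w$ be the group generated by the root subgroups $U_\beta=\{u_\beta(a)\}$ for $\beta\in\Phi_w$. A reduced expression of $w$ gives coordinates $\BA^n\cong U_w\dot w$ by
\[g_w(a)=g_{i_1}(a_1)\cdots g_{i_n}(a_n)=u_{\beta_1}(\pm a_1)\cdots u_{\beta_n}(\pm a_n)\dot w .\]
If $W_K$ is finite, let $L_K\supset T$ be the connected reductive subgroup with root system $\Phi_K$.

\smallskip
(a) \emph{If $z$ maps the simple roots of $K'$ onto those of $K$, then $L_K$ normalizes $U_z$. Hence $L_KU_z\dot z=U_z\dot zL_{K'}$.}

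\smallskip
Indeed, for $i\in K$ we have $\Phi_{s_iz}=\{\alpha_i\}\sqcup s_i\Phi_z=\Phi_z\sqcup\{\alpha_i\}$. So $\dot s_i$ normalizes $U_z$. The commutator relations show that $U_z$ is normal in $U_{s_iz}\supset U_{\alpha_i}$.

For an admissible piece, put $\Sigma=\Sigma_{w,K}=L_KU_w\dot w\cong L_K\times\BA^n$ and $\Sigma^0=L_K\dot w$. By (a), $L_K$ acts on both by conjugation.

\subsection{Characters}\label{sec:char}
Let $M(\lambda)$ be the integrable module with dominant highest weight $\lambda$. In characteristic $p$, we mean the reduction of its standard $\BZ$-form. For $\gamma\in Q^+$, let $\tau_{\lambda,\gamma}(g)$ be the trace of the diagonal block of $g$ on the weight space $\lambda-\gamma$. This is a regular function on $\Sigma$. The character is the series
\[\chi_\lambda=\sum_{\gamma\in Q^+}\tau_{\lambda,\gamma}.\]

An admissible piece is conjugate to a good one. Transporting $y$ from the good piece, we get $y\in V^*$ with $\<\Phi_K,y\>=0$ and $x:=w^{-1}y-y\in X^\circ$. We grade $\kk[\Sigma]$ by giving $\kk[L_K]$ degree $0$ and $a_j$ degree $\omega_j=\<\beta_j,y\>$. A monomial $a^k$ can occur in $\tau_{\lambda,\gamma}$ only if $w(\lambda-\gamma)+\sum_jk_j\beta_j\in\lambda-\gamma+\BZ\Phi_K$. Pairing with $y$, we obtain
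\[\tag{a}\tau_{\lambda,\gamma}\text{ is homogeneous of degree }\<\lambda-w\lambda,y\>+\<\gamma,x\> .\]

\begin{proposition}\label{prop:conv}
Let $(w,K)$ be admissible. Then $\chi_\lambda$ converges in $\kk[L_K][[a_1,\dots,a_n]]$. If $\kk=\BC$, it converges absolutely to a holomorphic function on a neighbourhood of $\Sigma^0$.
\end{proposition}

\begin{proof}
Below, $R$ denotes various constants that do not depend on $\gamma$ or $d$.

Since $x\in X^\circ$, there are $\epsilon>0$, $u\in W$ and $x'\in C$ with $x-\epsilon\hgt=ux'$. If $\lambda-\gamma$ is a weight, then $u^{-1}(\lambda-\gamma)\le\lambda$. So $\<\gamma,ux'\>\ge\<u^{-1}\lambda-\lambda,x'\>$, that is,
\[\tag{b}\<\gamma,x\>\ge\epsilon\hgt\gamma-R .\]
By (a), there is $\epsilon'>0$ such that $\tau_{\lambda,\gamma}$ vanishes along $\Sigma^0$ to order at least $\epsilon'\hgt\gamma-R$. This proves formal convergence.

Let $\kk=\BC$. Then $M(\lambda)$ has a positive definite Hermitian form for which the weight spaces are orthogonal and each $\varphi_i(SU_2)$ is unitary \cite[Theorem 11.7]{Kac}. Let $M_{\le d}$ be the sum of the weight spaces with $\hgt\gamma\le d$. Its dimension is at most $(r+1)^d$.

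An $\alpha_i$-string through a weight of $M_{\le d}$ has length at most $R(1+d)$, and $h\in SL_2(\BC)$ has norm $\|h\|^N$ on $\operatorname{Sym}^N\BC^2$. So for $h$ in a fixed compact set, $\varphi_i(h)$ maps $M_{\le d}$ into $M_{\le R(1+d)}$ with norm at most $R^{1+d}$.

Every compact subset of $\Sigma$ lies in a finite product of the images of such compact sets. Hence $\sum_{\hgt\gamma=d}|\tau_{\lambda,\gamma}|\le R^{1+d}$ when $l$ lies in a compact subset of $L_K$ and all $|a_j|\le1$. Together with the order of vanishing found above, the Schwarz lemma gives normal convergence for small $a$.
\end{proof}

Let $\varpi_i$ be the fundamental weights and $\chi_i=\chi_{\varpi_i}$. The \emph{Steinberg map} of $(w,K)$ is the germ of $\chi=(\chi_i)_{i\in I}$ along $\Sigma^0$. Germs are analytic over $\BC$ and formal in characteristic $p$.

\subsection{Invariance under cyclic shifts}
The next result is the counterpart for slices of the isomorphism of stacks in \cite[Proposition 3.1]{He}.

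\begin{proposition}\label{prop:shift}
Let $(w,K)\approx(w',K')$ be admissible pieces. There is an isomorphism $\Sigma_{w,K}\cong\Sigma_{w',K'}$ that identifies the zero sections and all the characters.
\end{proposition}

\begin{proof}
We may assume that $w=zz'$ and $w'=z'z$ as in \S\ref{sec:good}. A point of $\Sigma_{w,K}$ is uniquely a product $AB$ with $A=l\,g_z(a)$ and $B=g_{z'}(b)$. By \S\ref{sec:slice}(a), the map $AB\mapsto BA$ is an isomorphism onto $\Sigma_{w',K'}$, and it respects the zero sections.

Decompose $A$ and $B$ into weight blocks and consider $\sum_{\gamma,\gamma'}\operatorname{tr}(A_{\gamma\gamma'}B_{\gamma'\gamma})$. Only terms with $\hgt\gamma'\le R(1+\hgt\gamma)$ occur. Each term has the degree and the exponential bound found for $\tau_{\lambda,\gamma}$. So the double series converges formally, and absolutely near $\Sigma^0$ over $\BC$. Its two iterated sums are $\chi_\lambda(AB)$ and $\chi_\lambda(BA)$.
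\end{proof}

\section{The fibres}

\subsection{Log canonical and $F$-pure functions}\label{sec:P}
Let $f$ be a function germ at a smooth point $s$. We say that $f$ has \emph{property} (P) at $s$ if
\begin{itemize}
\item $\kk=\BC$ and the log canonical threshold of $f$ at $s$ is at least $1$; or
\item $\operatorname{char}\kk=p$ and $f^{p-1}\notin\mathfrak m_s^{[p]}$.
\end{itemize}
A product of distinct coordinates has (P). We also need the following facts.

\smallskip
(a) \emph{In an algebraic or holomorphic family of functions and points, {\rm(P)} is an open condition.}

(b) \emph{If $\phi$ is a map of smooth germs and $f\circ\phi$ has {\rm(P)} at $o$, then $f$ has {\rm(P)} at $\phi(o)$.}

\smallskip
Over $\BC$, (a) is Varchenko's semicontinuity theorem, and (b) is the restriction inequality applied to the graph of $\phi$; see \cite[Theorem 3.1 and Proposition 2.2]{DK}. In characteristic $p$, (P) says that $f^{p-1}$ has a nonzero Taylor coefficient with all exponents less than $p$. This gives (a), and (b) holds because $\phi^*$ maps $\mathfrak m_{\phi(o)}^{[p]}$ into $\mathfrak m_o^{[p]}$.

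\begin{lemma}\label{lem:ci}
Suppose that $f_1,\dots,f_r$ vanish at $s$ and that $f=f_1\cdots f_r$ has {\rm(P)} at $s$. Then the $f_i$ form a regular sequence and their common zero scheme is reduced. This scheme is $F$-pure in characteristic $p$ and semi-log canonical over $\BC$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a minimal prime over $(f_1,\dots,f_r)$, of height $h$.

In characteristic $p$, the ideal $\mathfrak p^{[p]}$ is $\mathfrak p$-primary, since Frobenius is flat. It therefore contains $\mathfrak p^{h(p-1)+1}$. As $f^{p-1}$ lies in $\mathfrak p^{r(p-1)}$ but not in $\mathfrak p^{[p]}$, we have $h\ge r$. Fedder's criterion \cite{Fe} says that the complete intersection is then $F$-pure. In particular it is reduced.

Over $\BC$, blowing up the generic point of $\mathfrak p$ gives a divisor of log discrepancy at most $h-r$ with respect to $\operatorname{div}f$. So again $h\ge r$. Thus all the partial intersections of the divisors $\operatorname{div}f_i$ are Cohen--Macaulay. Adjunction \cite[Theorems 2.31 and 4.9]{Ko}, applied to these divisors one at a time, shows that the full intersection is semi-log canonical, hence reduced.
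\end{proof}

\subsection{The lowest terms}\label{sec:low}
Let $(w,K)$ be good. Then all $\omega_j$ are positive integers and $x\in C_K$. Put $e_i=\<\varpi_i-w\varpi_i,y\>$. Since $\varpi_i-w\varpi_i=\sum_{j;\,i_j=i}\beta_j$ and $w$ has full support,
\[\tag{a}e_i>0,\qquad\sum_{i\in I}e_i=\sum_{j=1}^n\omega_j .\]
By \S\ref{sec:char}(a), $\chi_i$ has no terms of degree less than $e_i$. Its part of degree $e_i$ is
\[\Delta_i=\sum_{\<\gamma,x\>=0}\tau_{\varpi_i,\gamma}.\]
This sum is finite by \S\ref{sec:char}(b). The grading of $M(\varpi_i)$ by $\<\gamma,x\>$ is $L_K$-stable, so $\Delta_i$ is invariant under conjugation by $L_K$.

\begin{proposition}\label{prop:key}
The function $\Delta=\prod_i\Delta_i$ has {\rm(P)} at every point of $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that the set $Y$ where (P) fails is nonempty. It is closed and stable under $(l,a_j)\mapsto(l,z^{\omega_j}a_j)$ for $z\in\kk^\times$, so it meets $\Sigma^0$. It is also stable under conjugation by $L_K$.

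The element $\dot w$ normalizes the standard Borel subgroup $B_K$ of $L_K$. By \cite[Lemma 7.3]{St68}, every $L_K$-orbit in $L_K\dot w$ meets $B_K\dot w$. The sum of the positive coroots of $L_K$ is a cocharacter commuting with $\dot w$, and conjugation by it contracts $B_K\dot w$ to $T\dot w$. Hence $Y$ contains a point $t\dot w$ with $t\in T$.

Let $w_K$ be the longest element of $W_K$. Form the word $(j_1,\dots,j_m)$ consisting of a reduced word of $w_K$, then its reverse, then a reduced word of $w$. Define
\[\phi:\BA^m\longrightarrow\Sigma,\qquad\phi(b)=t'g_{j_1}(b_1)\cdots g_{j_m}(b_m),\]
where $t'\in T$ is chosen so that $\phi(0)=t\dot w$.

The coefficient of $b^k$ in $g_i(b)$ maps the weight space $\mu$ to the weight space $s_i\mu+k\alpha_i$. So each term of $\Delta_i\circ\phi$ comes from a closed sequence of weights of $M(\varpi_i)$. We add these sequences over $i$ and put $\rho=\sum_i\varpi_i$. Then each term $b_1^{k_1}\cdots b_m^{k_m}$ of $\Delta\circ\phi$ comes from weights $\rho-\gamma_h$, with $\gamma_0,\dots,\gamma_m\in Q^+$, satisfying
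\[\tag{b}\gamma_m=\gamma_0,\qquad s_{j_h}\gamma_h-\gamma_{h-1}=\nu_h\alpha_{j_h}\quad(1\le h\le m),\]
where $\nu_h=k_h-1$. The sequence with all $\gamma_h=0$ contributes exactly $\rho(t')b_1\cdots b_m$.

Let $\mathcal P\subset(V^+)^{m+1}$ be the set of sequences satisfying (b) for some $\nu\in\BR^m$. It is a pointed rational polyhedral cone, and $\nu$ is a linear function on it. We claim that $\nu$ vanishes only at $0\in\mathcal P$.

Suppose that $\nu=0$. Then $\gamma_0=w\gamma_0$, so $\<\gamma_0,x\>=\<\gamma_0,w^{-1}y-y\>=0$. Since $\gamma_0\in V^+$ and $x\in C_K$, the support of $\gamma_0$ lies in $K$. Therefore $\gamma_{\ell(w_K)}=w_K\gamma_0$ lies in both $V^+$ and $-V^+$. So $\gamma_0=0$, and all $\gamma_h=0$. This proves the claim.

It follows that $\nu(\mathcal P)$ is pointed. Thus there is $\sigma\in\BZ^m$ with $\sum_h\sigma_h\nu_h>0$ on $\mathcal P\setminus\{0\}$. The expression
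\[z^{-\sum_h\sigma_h}(\Delta\circ\phi)(z^{\sigma_1}b_1,\dots,z^{\sigma_m}b_m)\]
is then a polynomial in $z$ and $b$. At $z=0$ it equals $\rho(t')b_1\cdots b_m$. For $z\ne0$ it is a rescaling of $\Delta\circ\phi$. By \S\ref{sec:P}(a), $\Delta\circ\phi$ has (P) at $0$. By \S\ref{sec:P}(b), $\Delta$ has (P) at $t\dot w$, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $(w,K)$ be an admissible piece, and let $\CN=\chi^{-1}(0)$ be the scheme-theoretic fibre of its Steinberg map.

(1) The map $\chi$ vanishes on $\Sigma^0$ and is flat at every point of $\Sigma^0$.

(2) The fibre $\CN$ is a reduced local complete intersection of codimension $r$. In characteristic $p$ it is $F$-pure. Over $\BC$, every fibre of $\chi$ in a suitable neighbourhood of $\Sigma^0$ is semi-log canonical.

(3) Let $\kk=\BC$. The pair $(\Sigma,\operatorname{div}\prod_i\chi_i)$ is log canonical near $\Sigma^0$, and $\Sigma^0$ is a log canonical centre. If $\ell(w)>r$, then $\CN$ has a non-rational singularity at every point of $\Sigma^0$.

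(4) If $(w,K)$ is good, then $\CN$ degenerates flatly to the reduced scheme $\CN_0=\{\Delta_i=0\text{ for all }i\}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:shift}, we may assume that $(w,K)$ is good. Since $e_i>0$, each $\chi_i$ vanishes on $\Sigma^0$. Consider the family
\[\chi_i^z=\sum_\gamma z^{\<\gamma,x\>}\tau_{\varpi_i,\gamma}.\]
We have $\chi_i^0=\Delta_i$, and $\chi_i^z(l,a)=z^{-e_i}\chi_i(l,z^{\omega_1}a_1,\dots,z^{\omega_n}a_n)$ for $z\ne0$. Over $\BC$ the family is holomorphic for $|z|<1$. In characteristic $p$, each Taylor coefficient at a point of $\Sigma^0$ is a polynomial in $z$. Proposition \ref{prop:key} and \S\ref{sec:P}(a) now show that $\prod_i\chi_i$ has (P) at every point of $\Sigma^0$.

By Lemma \ref{lem:ci}, the $\chi_i$ form a regular sequence, so $\chi$ is flat, and $\CN$ has the properties in (2). Over $\BC$, openness of (P) shows that $\prod_i(\chi_i-\chi_i(s))$ has (P) at $s$ for all $s$ near $\Sigma^0$. So the lemma applies to the nearby fibres too. It also shows that the $\Delta_i$ form a regular sequence and that $\CN_0$ is reduced. Hence the family $\{\chi^z_i=0\text{ for all }i\}$ is flat over $z$. This proves (1), (2) and (4).

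For (3), let $\pi:\tilde\Sigma\to\Sigma$ be the weighted blow-up of $\Sigma^0$ with weights $\omega_j$. We regard it as a smooth orbifold with exceptional divisor $E$. Let $D_i$ be the strict transform of $\operatorname{div}\chi_i$. Then
\[K_{\tilde\Sigma}=\pi^*K_\Sigma+\Bigl(\sum_j\omega_j-1\Bigr)E,\qquad\pi^*\operatorname{div}\chi_i=D_i+e_iE .\]
By \S\ref{sec:low}(a), $E$ has log discrepancy $0$. So $\Sigma^0$ is a log canonical centre.

Assume that $\ell(w)>r$, and put $\tilde\CN=\bigcap_iD_i$. The intersection $E\cap\tilde\CN$ is the weighted projectivization of $\CN_0$. It is reduced, and it maps onto $\Sigma^0$ because $n>r$. The map $\tilde\CN\to\CN$ is bimeromorphic. By adjunction and \S\ref{sec:low}(a),
\[K_{\tilde\CN}=\pi^*K_\CN-E|_{\tilde\CN}.\]
Thus every point of $\Sigma^0$ lies on the centre of a divisor over $\CN$ of log discrepancy $0$. Gorenstein rational singularities are canonical, so $\CN$ is not rational at such a point.
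\end{proof}

\section{Applications}\label{sec:app}

\subsection{Bruhat cells}
Let $B$ and $B^-$ be the standard opposite Borel subgroups. We identify $U_w\dot w$ with the cell $B\dot wB/B$. For $v\in W$, let $Y_{v,w}$ be the intersection of this cell with the opposite Schubert variety $\bigcup_{u\ge v}B^-\dot uB/B$.

\begin{corollary}\label{cor:cell}
Let $w$ be straight and of full support. Suppose that no positive power of $w$ fixes a root.

(1) The germ $\chi:(U_w\dot w,\dot w)\to(\BA^r,0)$ is flat. Up to isomorphism it is the same for all straight conjugates of $w$.

(2) Its zero fibre $\CN_w$ is a reduced complete intersection of dimension $\ell(w)-r$. It is $F$-pure in characteristic $p$. Over $\BC$ it is semi-log canonical, and it is not rational if $\ell(w)>r$.

(3) For some cyclic shift $w'$ of $w$, the fibre $\CN_w$ degenerates flatly to the reduced union of the varieties $Y_{c,w'}$, where $c\le w'$ runs over the Coxeter elements.
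\end{corollary}

\begin{proof}
We first check that $w$ is essential. Suppose that $w^N$ fixes $x\in X$, with $N>0$, and let $\beta\in\Phi_w$. The $w^N$-orbits of $\beta$ and of $-\beta$ each contain infinitely many positive roots. So $\<\beta,x\>=0$, and hence $x=0$. Every proper parabolic subgroup fixes a nonzero point of $X$, so $w$ is essential.

Apply Theorem \ref{thm:rep} to $w$. The finite set $\Phi_K$ is stable under a conjugate of $w$, so $K=\emptyset$. Thus $w$ is conjugate to a straight element $w'$ with $(w',\emptyset)$ good. By \S\ref{sec:straight}(b), all straight conjugates of $w$ are cyclic shifts of $w'$. For $K=\emptyset$, the isomorphisms of Proposition \ref{prop:shift} restrict to the cells $\{l=1\}$. So we may assume that $w=w'$.

With $t=1$, the map $\phi$ in the proof of Proposition \ref{prop:key} is an isomorphism onto $U_w\dot w$. Hence the restriction of $\Delta$ to this cell has (P) at $\dot w$, and by scaling it has (P) everywhere. The proof of Theorem \ref{thm:main} now applies to the cell.

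Finally, $\Delta_i$ is the highest weight matrix coefficient of $M(\varpi_i)$. It vanishes on $B^-\dot uB$ if $s_i\le u$, and vanishes nowhere on it otherwise. An element $u$ has full support if and only if it lies above a Coxeter element. This identifies the reduced scheme $\CN_0$.
\end{proof}

\subsection{Small dimensions}
Let $\kk=\BC$ and let $w$ be as in Corollary \ref{cor:cell}. If $\ell(w)=r$, then $\CN_w$ is a reduced point and $\chi$ is a local isomorphism, in agreement with \cite{Mo}.

If $\ell(w)=r+2$, then $\CN_w$ is a Gorenstein semi-log canonical surface with a divisor of log discrepancy $0$ over the origin. By \cite[Theorem 4.21]{KS}, it is a simple elliptic singularity, a cusp or a degenerate cusp. This is the setting of Slodowy's programme, and the longer elements give its analogues in higher dimension.

\begin{example}
Take the Cartan matrix $\left(\begin{smallmatrix}2&-b\\-b&2\end{smallmatrix}\right)$ with $b\ge3$, and let $w=(s_1s_2)^m$. Corollary \ref{cor:cell} applies.

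Along a closed sequence of weights $\lambda-\gamma_h$, the $\alpha_i$-coordinate of $\gamma_h$ is constant between consecutive occurrences of the letter $i$. Let $d$ be the sum of these $2m$ constants. By \S\ref{sec:low}(b), now with $\nu_h=k_h-\<\lambda,\alpha_{j_h}^\vee\>$, the sequence contributes a monomial of total degree $m\<\lambda,\alpha_1^\vee+\alpha_2^\vee\>+(b-2)d$. Hence
\[\chi_1=a_1a_3\cdots a_{2m-1}+\cdots,\qquad\chi_2=a_2a_4\cdots a_{2m}+\cdots,\]
where the omitted terms have degree greater than $m$. For $m\ge2$, the fibre $\CN_w\subset\BC^{2m}$ is therefore a non-rational semi-log canonical singularity of dimension $2m-2$ and multiplicity $m^2$.
\end{example}

\end{document}
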